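\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Normalized solutions: the optimal range of exponents]{Normalized solutions for a mass super-critical coupled Schr\"odinger system: the optimal range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

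\begin{document}

\begin{abstract}
We study the system
$$
\begin{cases}
-\Delta u+\lambda_1 u=\mu_1 u^{p-1}+\beta r_1 u^{r_1-1}v^{r_2}&\text{in }\R^N,\\
-\Delta v+\lambda_2 v=\mu_2 v^{q-1}+\beta r_2 u^{r_1}v^{r_2-1}&\text{in }\R^N,
\end{cases}
\qquad \int_{\R^N}u^2=a,\quad\int_{\R^N}v^2=b,
$$
where $N\ge1$, $r_1,r_2>1$ and $2+\frac4N<p,q,r_1+r_2<2^*$. We prove that it has a positive solution for all $\mu_1,\mu_2,\beta,a,b>0$ if and only if $N\le4$ and the exponents $r_1,r_2$ are both smaller, or both larger, than $\max\{2,4/N\}$. We also determine, for any given $\mu_1,\mu_2,a,b$, whether minimization on the Pohozaev manifold gives a ground state for every $\beta>0$. For $N\le4$ there is a sharp threshold in $\beta$ for the existence of a minimizer.
\end{abstract}

\maketitle

\section{Introduction}

Two-component condensates and pairs of incoherent optical beams are described by Schr\"odinger systems such as
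$$
i\partial_t\Phi_j+\Delta\Phi_j+\partial_jF(|\Phi_1|,|\Phi_2|)\frac{\Phi_j}{|\Phi_j|}=0,\qquad j=1,2,
$$
with
$$F(u,v)=\frac{\mu_1}{p}|u|^p+\frac{\mu_2}{q}|v|^q+\beta|u|^{r_1}|v|^{r_2}.$$
The flow conserves the $L^2$-norm of each component. Standing waves $(e^{i\lambda_1t}u,e^{i\lambda_2t}v)$ with given masses correspond to solutions of
\begin{equation}\label{sys}
\begin{cases}
-\Delta u+\lambda_1u=\mu_1|u|^{p-2}u+\beta r_1|u|^{r_1-2}u|v|^{r_2}&\text{in }\R^N,\\
-\Delta v+\lambda_2v=\mu_2|v|^{q-2}v+\beta r_2|u|^{r_1}|v|^{r_2-2}v&\text{in }\R^N,
\end{cases}
\end{equation}
such that
\begin{equation}\label{mass}
\|u\|_2^2=a,\qquad\|v\|_2^2=b.
\end{equation}
The numbers $\mu_1,\mu_2,\beta,a,b>0$ are data. The unknowns are $\lambda_1,\lambda_2\in\R$ and $w=[u,v]\in\cH:=H^1(\R^N,\R^2)$. We call \eqref{sys}--\eqref{mass} Problem (P), and we call a solution \emph{positive} if $u>0$ and $v>0$. The solutions of (P) are the critical points of
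$$J(w)=\frac12\int_{\R^N}|\nabla w|^2-\int_{\R^N}F(w)$$
on the set $S\subset\cH$ defined by \eqref{mass}. Throughout the paper
\begin{equation}\label{H}
N\ge1,\qquad r_1,r_2>1,\qquad 2+\frac4N<p,\ q,\ r:=r_1+r_2<2^*,
\end{equation}
where $2^*=2N/(N-2)$ if $N\geq3$ and $2^*=\infty$ otherwise.

For the cubic system in $\R^3$, Bartsch, Jeanjean and Soave \cite{BJS} found positive solutions when $\beta$ is small or large, in a sense that depends on the masses. Bartsch and Jeanjean \cite{BJ} extended this to general exponents in dimensions $2\le N\le4$. The problem of obtaining existence for all masses, or for all $\beta>0$, goes back to \cite[Remark 1.3]{BJS}; see \cite[Remark 1.1]{GHSZ} for a recent account. For the cubic system in $\R^3$ it was treated by Bartsch, Zhong and Zou \cite{BZZ}, whose continuation method is accompanied by a nonexistence result.

For general exponents, Li and Zou \cite{LZ} obtained ground states when $N=3,4$ and either $\beta$ is large or $r_1,r_2<2$. Ground states for large coupling are also studied by Mederski and Schino \cite{MS} and by Wu \cite{Wu}. The work closest to ours is that of Jeanjean, Zhang and Zhong \cite[Theorem 2.2]{JZZ}. Suppose that $N\le4$, and label the components so that the scalar problem for $u$ has the lower energy. They prove that a ground state exists if $r_2<2$, or if $r_2=2$ and $\beta$ exceeds an explicit constant.

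These results leave open what happens for arbitrary $\beta$ when the coupling is superquadratic, and when $N\ge5$. In this paper we find all dimensions and exponents for which (P) has a positive solution whatever the data. The list contains the whole superquadratic range $r_1,r_2>2$ for $N=2,3$. The dividing exponent is $4$, and not $2$, when $N=1$. The restriction $N\le4$, which entered earlier proofs through a Liouville lemma, turns out to be necessary.

\begin{remark}
When $\lambda_1,\lambda_2$ are prescribed, the analogous question is Sirakov's problem, see \cite{WZZ}. In that setting, a mountain pass between the two semitrivial solutions was used by Ambrosetti and Colorado \cite{AC}, and thresholds in $\beta$ for ground states were studied by Mandel \cite{Ma}. Theorems \ref{thm:ex}(ii) and \ref{thm:gs}(i) below are counterparts of these results for prescribed masses.
\end{remark}

\section{Hypotheses and statement of results}

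Set $\delta_s:=N(s-2)/2$, so that $2<\delta_s<s$ for $s=p,q,r$. For $w=[u,v]$ we write
$$
K=\|\nabla u\|_2^2+\|\nabla v\|_2^2,\quad A=\frac{\mu_1}p\|u\|_p^p,\quad B=\frac{\mu_2}q\|v\|_q^q,\quad D=\beta\int_{\R^N}|u|^{r_1}|v|^{r_2}.
$$
Thus $J=\frac12K-A-B-D$. By the Pohozaev identity, every nonzero solution of \eqref{sys} lies in
$$\cP:=\{w\in\cH\setminus\{0\}:P(w)=0\},\qquad P:=K-\delta_pA-\delta_qB-\delta_rD.$$
We put $C_\beta:=\inf_{\cP\cap S}J$.

\begin{definition}
A ground state is a solution of (P) whose energy $J$ is least among all solutions of (P).
\end{definition}

Any minimizer for $C_\beta$ is a ground state, see Lemma \ref{lem:C}.

By \cite{Kw} and scaling, there is exactly one positive radial $z_1\in H^1(\R^N)$ with $\|z_1\|_2^2=a$ that solves $-\Delta z+\lambda z=\mu_1z^{p-1}$ for some $\lambda>0$. Let $z_2$ be the corresponding function for $(q,\mu_2,b)$. Both decay exponentially. We set
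$$m_1:=J([z_1,0]),\qquad m_2:=J([0,z_2]).$$
Scaling gives $m_2=c_{N,q}\,\mu_2^{-2/(\delta_q-2)}b^{-(q-\delta_q)/(\delta_q-2)}$, and similarly for $m_1$. Since the components can be exchanged, the assumption $m_1\le m_2$ below is no restriction.

Finally, let
$$r_*:=\max\Big\{2,\frac4N\Big\}$$
and define
$$
\tau_1:=\begin{cases}
0&\text{if }r_2<r_*,\\[1mm]
\displaystyle\frac12\inf_{h\in H^1(\R^N)\setminus\{0\}}\frac{\|\nabla h\|_2^2}{\int z_1^{r_1}h^2}&\text{if }r_2=r_*,\ N\ge2,\\[3mm]
\big(2b\int z_1^{r_1}\big)^{-1}&\text{if }r_2=r_*,\ N=1,\\[1mm]
+\infty&\text{if }r_2>r_*.
\end{cases}
$$
Define $\tau_2$ in the same way, with $(z_1,r_1,r_2,b)$ replaced by $(z_2,r_2,r_1,a)$. The constant in the second line is that of \cite{JZZ}. It is positive for $N\ge3$ by the Sobolev inequality. It vanishes for $N=2$, as logarithmic cut-off functions show. Hence $\tau_1>0$ exactly when
\begin{equation}\label{stable}
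r_2\ge r_*\quad\text{and}\quad(N,r_2)\ne(2,2).
\end{equation}

\begin{theorem}\label{thm:ex}
Let $1\le N\le4$ and $m_1\le m_2$.
\begin{itemize}
\item[(i)] If $\beta>\tau_1$, then $C_\beta<m_1$, and $C_\beta$ is achieved by a positive ground state.
\item[(ii)] If $0<\beta<\tau_2$, then (P) has a positive solution with $J>m_2$.
\item[(iii)] If $r_1,r_2>r_*$, then for every $\beta>0$ there is a solution of least energy among the positive solutions of (P).
\end{itemize}
These solutions have $\lambda_1,\lambda_2>0$ and, up to a translation, Schwarz symmetric components.
\end{theorem}

Part (i) is the theorem of \cite{JZZ} when $N\ge2$, and extends it from $r_2\le2$ to $r_2\le4$ when $N=1$. Parts (i) and (ii) give existence for every $\beta>0$ as soon as $\tau_1=0$ or $\tau_2=\infty$. The next theorem shows that existence can fail in all the remaining cases.

\begin{theorem}\label{thm:non}
Assume that $r_1\le r_*$, and that either $N\ge5$ or \eqref{stable} holds. For any $\mu_1,a,b>0$ there is $\eps>0$ such that (P) has no positive solution if
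$$0<\beta\le\eps,\qquad0<\mu_2\le\eps\beta^\gamma,\qquad\text{where }\gamma:=\frac{\delta_q-2}{\delta_r-2}.$$
\end{theorem}

No symmetry of the solution is assumed here. The two theorems combine into the following classification.

\begin{corollary}\label{cor}
Under \eqref{H}, Problem (P) has a positive solution for all $\mu_1,\mu_2,\beta,a,b>0$ if and only if
\begin{equation}\label{class}
N\le4\quad\text{and}\quad\big(\max\{r_1,r_2\}<r_*\ \text{ or }\ \min\{r_1,r_2\}>r_*\big).
\end{equation}
\end{corollary}

The last theorem describes the scope of minimization on $\cP\cap S$.

\begin{theorem}\label{thm:gs}
Let $m_1\le m_2$.
\begin{itemize}
\item[(i)] If $N\le4$, there is a finite $\beta^*\in[0,\tau_1]$ such that $C_\beta$ is achieved for $\beta>\beta^*$ and is not achieved for $0<\beta<\beta^*$. One has $\beta^*=0$ if and only if either $\tau_1=0$, or $m_1=m_2$ and $\tau_2=0$. If $r_1,r_2>r_*$, then $C_{\beta^*}$ is achieved.
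\item[(ii)] If $N\ge5$, then $C_\beta$ is not achieved for small $\beta>0$. On the other hand, if $r_2<2$ and $\mu_1,\mu_2,\beta,a$ are given, then $C_\beta$ is achieved for all small $b>0$.
\end{itemize}
\end{theorem}

\begin{remark}
(a) The function $\alpha^{-1}w(\alpha^{(2-p)/2}\,\cdot)$ solves (P) with coefficients $(\mu_1,\mu_2\alpha^{q-p},\beta\alpha^{r-p})$ and with both masses multiplied by a common factor. So if $p\ne q$, Corollary \ref{cor} also holds with $\mu_1,\mu_2$ fixed.

If $r$ lies strictly between $p$ and $q$, then $r-p$ and $q-p-\gamma(r-p)=\frac{\delta_p-2}{\delta_r-2}(q-r)$ have the same sign. A suitable $\alpha$ then brings any coefficients into the region of Theorem \ref{thm:non}. For such exponents, either \eqref{class} holds and every $\beta>0$ gives existence for all masses, or no $\beta>0$ does.

(b) For $N=3$, $p=q=4$ and $r_1=r_2=2$ one has $\tau_1/\tau_2=\mu_1/\mu_2$ and $m_1/m_2=\mu_2^2b/(\mu_1^2a)$. Theorem \ref{thm:ex} thus gives a positive solution for every $\beta>0$ if $\mu_1<\mu_2$ and $\mu_1^2a\ge\mu_2^2b$. This is an explicit form of a condition on $a/b$ in \cite{BZZ}.

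(c) For $N\le4$ and $\beta<\beta^*$, we do not decide whether there is a solution of least energy among all solutions, including sign-changing ones.
\end{remark}

We outline the proofs. Both $[z_1,0]$ and $[0,z_2]$ are limits of points of $S$, along which the mass of one component spreads out. For $N\le4$, their levels $m_1$ and $m_2$ are the only ones at which our Palais--Smale sequences can lose compactness. If $\beta>\tau_1$, the infimum lies below both levels. If $\beta<\tau_2$, an energy barrier surrounds the higher state, and a mountain pass lies above both levels. Nonexistence rests on an a priori estimate that is independent of $\mu_1,\mu_2,\beta$: once the kinetic energy is normalized, a positive solution can neither concentrate nor spread out.

Sections \ref{s:pre}--\ref{s:sym} collect preliminary estimates, the properties of $\cP$, and the symmetry of positive solutions. Section \ref{s:PS} deals with Palais--Smale sequences and Section \ref{s:est} with the energy levels. Theorems \ref{thm:ex} and \ref{thm:gs} are proved in Section \ref{s:proofs}. Theorem \ref{thm:non} and Corollary \ref{cor} are proved in Section \ref{s:non}.

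\section{Some preliminaries}\label{s:pre}

We write $(t\star u)(x)=t^{N/2}u(tx)$, $t\star w=[t\star u,t\star v]$, $|w|=(u^2+v^2)^{1/2}$ and $k_i=\|\nabla z_i\|_2$. Then $m_1=(\frac12-\frac1{\delta_p})k_1^2$. The sharp Gagliardo--Nirenberg inequality \cite{We,Kw} can be written as
\begin{equation}\label{GN}
A(u)\le\frac{k_1^2}{\delta_p}\Big(\frac{\|\nabla u\|_2}{k_1}\Big)^{\delta_p}\qquad\text{if }\|u\|_2^2\le a.
\end{equation}
The only nonzero Schwarz symmetric functions giving equality are the $t\star z_1$, $t>0$. It follows that
\begin{equation}\label{GN2}
\frac12\|\nabla u\|_2^2-A(u)\ge m_1\frac{\|\nabla u\|_2^2}{k_1^2}\qquad\text{if }\|u\|_2^2\le a,\ \|\nabla u\|_2\le k_1.
\end{equation}
Here and below, each statement about one component has an analogue for the other, which we use without comment.

\begin{lemma}\label{lem:coup}
Assume \eqref{stable}. There is $\sigma\ge2$, with $\sigma>2$ if $r_2>r_*$, such that on each bounded subset of $\cH$
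$$\int_{\R^N}|u|^{r_1}|v|^{r_2}\le C\|\nabla v\|_2^\sigma.$$
\end{lemma}

\begin{proof}
Take $\alpha=r_*$ if $r_2=r_*$, and $\alpha\in(r_*,r_2)$ close to $r_*$ otherwise. By H\"older's inequality the integral is at most $\|v\|_t^\alpha\|w\|_s^{r-\alpha}$, where $s=(r-\alpha)/(1-\alpha/t)$.

If $N\ge3$, take $t=2^*$. Then $s$ is close to $\delta_r\in(2,2^*)$, and $\sigma=\alpha$. If $N=1$, take $t=\infty$ and use
\begin{equation}\label{1d}
\|v\|_\infty^2\le\|v\|_2\|v'\|_2.
\end{equation}
Then $s=r-\alpha>2$ and $\sigma=\alpha/2$. If $N=2$, then $\alpha>2$ and we take $t$ large. Then $s>r-\alpha>2$, and the Gagliardo--Nirenberg inequality gives $\sigma=\alpha(1-2/t)>2$.
\end{proof}

By the usual subcritical bootstrap, solutions of \eqref{sys} in $\cH$ are of class $C^2$ and tend to $0$ at infinity. They satisfy
\begin{equation}\label{Neh}
\|\nabla u\|_2^2+\lambda_1\|u\|_2^2=pA+r_1D,\qquad\|\nabla v\|_2^2+\lambda_2\|v\|_2^2=qB+r_2D.
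\end{equation}

\begin{lemma}\label{lem:pos}
Let $w\in\cH$ solve \eqref{sys} with $u,v\ge0$ and $u\ne0$. Then $u>0$ and $\lambda_1\ge0$, with $\lambda_1>0$ if $N\le4$. Moreover,
\begin{equation}\label{Pic}
\beta r_1\int_{\R^N}u^{r_1-2}v^{r_2}\phi^2\le\|\nabla\phi\|_2^2+\lambda_1\|\phi\|_2^2\qquad\text{for all }\phi\in H^1(\R^N).
\end{equation}
\end{lemma}

\begin{proof}
The strong maximum principle gives $u>0$. For $\phi\in C_c^\infty(\R^N)$, test the first equation with $\phi^2/u$ and use Picone's inequality $\nabla u\cdot\nabla(\phi^2/u)\le|\nabla\phi|^2$. This gives \eqref{Pic}, which extends to $H^1$ by Fatou's lemma. Replacing $\phi$ by $t\star\phi$ and letting $t\to0$, we get $\lambda_1\ge0$.

The last assertion is \cite[Lemma A.2]{Ik}. Indeed, if $\lambda_1=0$ then $u$ is positive and superharmonic. Hence it is constant if $N\le2$, and $u\ge c|x|^{2-N}$ for $|x|\geq1$ if $N\ge3$. For $N\le4$ this contradicts $u\in L^2$.
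\end{proof}

\begin{lemma}\label{lem:small}
Assume that $N\ge5$ or that \eqref{stable} holds, and let $M>0$. There is $\eps_0>0$, depending only on $M,a,b,N$ and the exponents, such that every positive solution of (P) with $K(w)\le M$ satisfies
$$\beta+\mu_2\|\nabla v\|_2^{\delta_q-2}\ge\eps_0.$$
\end{lemma}

\begin{proof}
If \eqref{stable} holds, then \eqref{Neh}, $\lambda_2\ge0$ and Lemma \ref{lem:coup} give
$$\|\nabla v\|_2^2\le C\big(\mu_2\|\nabla v\|_2^{\delta_q-2}+\beta\big)\|\nabla v\|_2^2,$$
and the claim follows.

Let $N\ge5$, and put $s=2N/(N+4)>1$ and $f=\mu_2v^{q-1}+\beta r_2u^{r_1}v^{r_2-1}$. Since $\lambda_2\ge0$, we have $|\hat v(\xi)|\le|\xi|^{-2}|\hat f(\xi)|$. The Hardy--Littlewood--Sobolev inequality yields $\|v\|_2\le C\|f\|_s$. By \eqref{H}, both $(q-1)s$ and $(r-1)s$ lie in $(2,2^*)$. So, by the Gagliardo--Nirenberg inequality,
$$\sqrt b\le C\mu_2\|v\|_{(q-1)s}^{q-1}+C\beta\|w\|_{(r-1)s}^{r-1}\le C\big(\mu_2\|\nabla v\|_2^{\delta_q-2}+\beta\big).\qedhere$$
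\end{proof}

\section{The Pohozaev constraint and the reduced functional}

The facts in this section are standard; compare \cite{BS,JL,JZZ}. For $w\ne0$, the function
$$t\mapsto J(t\star w)=\tfrac12t^2K-t^{\delta_p}A-t^{\delta_q}B-t^{\delta_r}D$$
has exactly one critical point $t(w)>0$. It is a nondegenerate global maximum, and $t\star w\in\cP$ if and only if $t=t(w)$. Put
$$E(w):=\max_{t>0}J(t\star w)=J(t(w)\star w).$$
By the implicit function theorem, $t(w)$ and $E(w)$ are smooth functions of $(K,A,B,D)$ on the set where $K>0$, $A,B,D\geq0$ and $A+B+D>0$. Hence $E\in C^1(\cH\setminus\{0\})$, and
\begin{equation}\label{dE}
E(t\star w)=E(w),\qquad E'(w)\phi=J'(t(w)\star w)(t(w)\star\phi).
\end{equation}
Since $\delta_p,\delta_q,\delta_r>2$, the identity $P=0$ and the Gagliardo--Nirenberg inequality give
\begin{equation}\label{coer}
J(w)\ge c_0K(w),\qquad K(w)\ge c_1\qquad\text{for }w\in\cP,\ \|u\|_2^2\le a,\ \|v\|_2^2\le b.
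\end{equation}
Here $c_0>0$ depends only on $N$ and the exponents, and $c_1>0$ is uniform for bounded data. In particular $C_\beta=\inf_SE>0$.

\begin{lemma}\label{lem:C}
\begin{itemize}
\item[(i)] If $w\ne0$, $\|u\|_2^2\le a$ and $\|v\|_2^2\le b$, then $C_\beta\le E(w)$. In particular $C_\beta\le\min\{m_1,m_2\}$.
\item[(ii)] If $[u,v]\in\cP\cap S$ achieves $C_\beta$, then it is a ground state. The pair $[|u|,|v|]$ also achieves $C_\beta$, and is a positive ground state.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $\phi\in C_c^\infty$ with $\|\phi\|_2=1$. Let $u_n=u+(a-\|u\|_2^2)^{1/2}\,(n^{-1}\star\phi)$, and define $v_n$ likewise. The masses of $[u_n,v_n]$ tend to $a$ and $b$, and the values of $K,A,B,D$ tend to those of $w$. Normalizing $u_n$ and $v_n$, we obtain points of $S$ along which $E$ tends to $E(w)$.

(ii) A minimizer is a critical point of $E|_S$ with $t(w)=1$. By \eqref{dE} it solves (P). It is a ground state because all solutions lie in $\cP\cap S$. Taking absolute values does not change $K,A,B,D$, and Lemma \ref{lem:pos} gives positivity.
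\end{proof}

\section{Rearrangement and symmetry}\label{s:sym}

Let $w^*=[u^*,v^*]$ be the pair of Schwarz symmetrizations of $|u|$ and $|v|$. Symmetrization preserves the masses, $A$ and $B$. It does not increase $\|\nabla u\|_2$ or $\|\nabla v\|_2$, and it does not decrease $D$; see \cite{LL}. Hence $E(w^*)\le E(w)$.

Let $S_{\rm rad}$ be the set of radial elements of $S$. Let $\cK\subset\cH$ be the closed convex cone of pairs of nonnegative radial functions, which for $N=1$ are also required to be nonincreasing in $|x|$. Bounded subsets of $\cK$ are relatively compact in $L^s$ for $2<s<2^*$, see \cite[Proposition 1.7.1]{Ca}.

For $w\in S_{\rm rad}$, put $\tilde w=[|u|,|v|]$ if $N\ge2$ and $\tilde w=w^*$ if $N=1$. Define
$$\Pi(w):=t(\tilde w)\star\tilde w.$$
Coron \cite{Co} proved that symmetrization is continuous in $H^1(\R)$. So for every $N$,
\begin{equation}\label{Pi}
\Pi:S_{\rm rad}\to\cK\cap\cP\cap S\ \text{ is a continuous retraction, and }\ E\circ\Pi\le E.
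\end{equation}

For smooth cooperative systems, the next result is due to Busca and Sirakov \cite{BuS}. Here the coupling need not be Lipschitz and a frequency may vanish, so we give a proof. It uses the moving plane method in integral form, together with \eqref{Pic}.

\begin{proposition}\label{prop:sym}
If $w\in\cH$ is a positive solution of \eqref{sys}, then $u$ and $v$ are radial and nonincreasing about a common point.
\end{proposition}

\begin{proof}
For $\ell\in\R$, let $\Sigma_\ell=\{x_1>\ell\}$ and let $w_\ell=[u_\ell,v_\ell]$ be the reflection of $w$ in $\partial\Sigma_\ell$. Put $\phi=(u-u_\ell)^+$ and $\psi=(v-v_\ell)^+$ in $\Sigma_\ell$, extended by zero, and let $\Omega_\ell=\{\phi>0\}\cup\{\psi>0\}$.

On $\{\phi>0\}$ we have $u^{p-1}-u_\ell^{p-1}\le(p-1)u^{p-2}\phi$, and
$$
u^{r_1-1}v^{r_2}-u_\ell^{r_1-1}v_\ell^{r_2}\le r_2u^{r_1-1}v^{r_2-1}\psi+(r_1-1)\phi\cdot
\begin{cases}u^{r_1-2}v^{r_2}&\text{if }r_1\ge2,\\ u_\ell^{r_1-2}v_\ell^{r_2}&\text{if }r_1<2.\end{cases}
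$$
To see this, add and subtract $u_\ell^{r_1-1}v^{r_2}$ in the first case and $u^{r_1-1}v_\ell^{r_2}$ in the second.

Test the difference of the equations for $u$ and $u_\ell$ with $\phi$. If $r_1<2$, then \eqref{Pic}, applied to the solution $w_\ell$, gives
$$(r_1-1)\beta r_1\int u_\ell^{r_1-2}v_\ell^{r_2}\phi^2\le(r_1-1)\big(\|\nabla\phi\|_2^2+\lambda_1\|\phi\|_2^2\big).$$
As $r_1-1<1$, this term can be absorbed. Treating $v$ in the same way, we obtain
$$
\|\nabla\phi\|_2^2+\lambda_1\|\phi\|_2^2+\|\nabla\psi\|_2^2+\lambda_2\|\psi\|_2^2\le C\int_{\Omega_\ell}W(\phi^2+\psi^2),
$$
where $W=u^{p-2}+v^{q-2}+|w|^{r-2}$ and $C$ does not depend on $\ell$.

Take $s=N/2$ if $N\ge3$ and $s=2$ if $N\le2$. Then $W\in L^s$, by \eqref{H} and $w\in L^2\cap L^\infty$. Recall that $\lambda_i\ge0$, with strict inequality if $N\le2$. The H\"older and Sobolev inequalities give $c>0$, independent of $\ell$, such that
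\begin{equation}\label{narrow}
\|W\|_{L^s(\Omega_\ell)}<c\quad\Longrightarrow\quad\Omega_\ell=\emptyset.
\end{equation}

Thus $\Omega_\ell=\emptyset$ for large $\ell$. Let $\ell_0$ be the infimum of those $\ell$ such that $\Omega_{\ell'}=\emptyset$ for all $\ell'\ge\ell$. It is finite because $u$ is positive and vanishes at infinity. In $\Sigma_{\ell_0}$ we have $u\le u_{\ell_0}$ and $v\le v_{\ell_0}$. The right-hand sides of \eqref{sys} are strictly increasing in both variables on $(0,\infty)^2$. So by the strong maximum principle, either $w\equiv w_{\ell_0}$, or both inequalities are strict throughout $\Sigma_{\ell_0}$.

In the second case $\chi_{\Omega_\ell}\to0$ a.e.\ as $\ell\uparrow\ell_0$. Dominated convergence and \eqref{narrow} then contradict the definition of $\ell_0$. Hence $w$ is symmetric about $\partial\Sigma_{\ell_0}$, and nonincreasing in $x_1$ on $\Sigma_{\ell_0}$.

The same holds in every direction. All the hyperplanes of symmetry contain the centre of the smallest ball that contains the maximum points of $u$. The result follows.
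\end{proof}

\section{Special Palais--Smale sequences and their convergence}\label{s:PS}

We call a bounded sequence $\{w_n\}\subset S$ \emph{special at the level $d>0$} if
$$J(w_n)\to d,\qquad P(w_n)\to0,\qquad(J|_S)'(w_n)\to0,\qquad\dist(w_n,\cK)\to0.$$

\begin{lemma}\label{lem:PS}
There is a special sequence at the level $d$ in each of the following cases.
\begin{itemize}
\item[(i)] $d=C_\beta$.
\item[(ii)] $d=\inf_{g\in\Gamma}\max_{[0,1]}E\circ g>\max\{E(\omega_0),E(\omega_1)\}$, where $\omega_0,\omega_1\in\cK\cap\cP\cap S$ and $\Gamma$ is the set of paths in $S_{\rm rad}$ from $\omega_0$ to $\omega_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose compact sets $G_n\subset\cK\cap\cP\cap S$ with $\max_{G_n}E\to d$. In case (i) they are single points, obtained by symmetrization and dilation. In case (ii) they are images of paths in $\Gamma$, obtained from \eqref{Pi}.

We apply to $E$ on $S_{\rm rad}$ Ekeland's principle in case (i), and the minimax principle \cite[Theorem 3.2]{Gh} in case (ii). For a $C^1$ functional on a complete manifold, these give Palais--Smale sequences close to any minimizing sequence of points or paths. That is, there are $y_n\in S_{\rm rad}$ and $\bar y_n\in G_n$ with
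$$E(y_n)\to d,\qquad(E|_{S_{\rm rad}})'(y_n)\to0,\qquad\|y_n-\bar y_n\|_\cH\to0.$$

By \eqref{coer}, $\{\bar y_n\}$ is bounded and $K(\bar y_n)\ge c_1$. The functionals $K,A,B,D$ are uniformly continuous on bounded sets, and $t(\bar y_n)=1$. Hence $t_n:=t(y_n)\to1$.

Put $w_n=t_n\star y_n\in\cP\cap S$. The map $\phi\mapsto t_n\star\phi$ sends the tangent space at $y_n$ onto the one at $w_n$, with uniformly bounded inverse. So \eqref{dE} gives $(J|_{S_{\rm rad}})'(w_n)\to0$, and then $(J|_S)'(w_n)\to0$ by rotation invariance. Finally, $\dist(w_n,\cK)\le\|t_n\star(y_n-\bar y_n)\|_\cH\to0$.
\end{proof}

The convergence argument follows \cite[Section 8]{JZZ}, but we need it at all positive levels.

\begin{lemma}\label{lem:cpt}
Let $\{w_n\}$ be special at the level $d$. Along a subsequence, $w_n\rightharpoonup w\in\cK$ and $\nabla w_n\to\nabla w$ in $L^2$. The limit solves \eqref{sys} and satisfies
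\begin{equation}\label{slack}
J(w)=d,\qquad\lambda_1(a-\|u\|_2^2)=\lambda_2(b-\|v\|_2^2)=0.
\end{equation}
If $v=0$ then $d=m_1$, and if $u=0$ then $d=m_2$. If $u,v\ne0$ and $N\le4$, then $w$ is a positive solution of (P).
\end{lemma}

\begin{proof}
There are bounded sequences $\lambda_{i,n}$ such that $J'(w_n)+[\lambda_{1,n}u_n,\lambda_{2,n}v_n]\to0$ in $\cH^*$. We may assume that $\lambda_{i,n}\to\lambda_i$, that $w_n\rightharpoonup w\in\cK$, and that $w_n\to w$ in $L^s$ for $2<s<2^*$. Then $w$ solves \eqref{sys}, and $A,B,D$ converge.

Since $P(w_n)\to0=P(w)$, we get $K(w_n)\to K(w)$. So the gradients converge, $J(w)=d$, and $w\ne0$. Testing with $[u_n,0]$ and passing to the limit gives
$$\lambda_1a=pA+r_1D-\|\nabla u\|_2^2.$$
Comparison with \eqref{Neh} proves \eqref{slack}.

If $v=0$, then $\lambda_1a=(p-\delta_p)A>0$. Hence $\|u\|_2^2=a$, $u=z_1$ and $d=m_1$. The last assertion follows from \eqref{slack} and Lemma \ref{lem:pos}.
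\end{proof}

\section{Estimation of the energy levels}\label{s:est}

For $N\ge2$ the next lemma is \cite[Lemma 7.3]{JZZ}, combined with Lemma \ref{lem:C}(i).

\begin{lemma}\label{lem:below}
If $\beta>\tau_1$, then $C_\beta<m_1$.
\end{lemma}

\begin{proof}
We first find $\theta<1$ and $v_n\ne0$ such that, for large $n$,
\begin{equation}\label{test}
\|v_n\|_2^2\le b,\qquad\|\nabla v_n\|_2\to0,\qquad\tfrac12\|\nabla v_n\|_2^2\le\theta D([z_1,v_n]).
\end{equation}
If $N\ge2$, then $r_2\le2$ and we take $v_n=h/n$. Here $h\ne0$ is arbitrary if $r_2<2$, and it satisfies $\frac12\|\nabla h\|_2^2<\beta\int z_1^{r_1}h^2$ if $r_2=2$.

If $N=1$, then $r_2\le4$ and we take $v_n=(b/n)^{1/2}e^{-|x|/n}$. In this case
$$\|v_n\|_2^2=b,\qquad\|v_n'\|_2^2=\frac b{n^2},\qquad D([z_1,v_n])=\beta\Big(\frac bn\Big)^{r_2/2}\Big(\int z_1^{r_1}+o(1)\Big).$$
So \eqref{test} holds if $r_2<4$, and also if $r_2=4$ and $\beta>\tau_1$.

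Now $t_n:=t([z_1,v_n])\to1$, and $J([t_n\star z_1,0])\le m_1$. By Lemma \ref{lem:C}(i), for large $n$,
$$C_\beta\le E([z_1,v_n])\le m_1+\tfrac12t_n^2\|\nabla v_n\|_2^2-t_n^{\delta_r}D([z_1,v_n])<m_1.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:barrier}
If $0<\beta<\tau_2$, there are $\kappa,\nu>0$ such that
$$E(w)\ge m_2+\nu\qquad\text{for all }w\in S\text{ with }\|\nabla u\|_2=\kappa\|\nabla v\|_2.$$
\end{lemma}

\begin{proof}
We have $E(w)\ge J(t\star w)$ for all $t$, so we may dilate $w$ to have $\|\nabla v\|_2=k_2$. If the lemma is false, there are $w_n\in S$ with
$$\|\nabla v_n\|_2=k_2,\qquad\|\nabla u_n\|_2=\frac1n,\qquad J(w_n)\le m_2+o(n^{-2}).$$
By \eqref{GN}, $A(u_n)=o(n^{-2})$ and $B(v_n)\le B(z_2)$. Therefore
\begin{equation}\label{Dlow}
D(w_n)\ge\big(\tfrac12-o(1)\big)n^{-2}+B(z_2)-B(v_n)\ge\big(\tfrac12-o(1)\big)n^{-2}.
\end{equation}
If $r_1>r_*$, this contradicts Lemma \ref{lem:coup}.

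Otherwise $r_1=r_*$ and $N\ne2$. Since $D(w_n)\to0$, \eqref{Dlow} shows that $B(v_n)\to B(z_2)$. Along a subsequence, $v_n^*$ converges to some $v$, weakly in $H^1$ and strongly in $L^s$ for $2<s<2^*$. We have $\|v\|_2^2\le b$, $\|\nabla v\|_2\le k_2$ and $B(v)=B(z_2)$. The equality case of \eqref{GN} gives $v=z_2$.

If $N\ge3$, then $r_1=2$ and $r_2N/2=\delta_r\in(2,2^*)$. By the definition of $\tau_2$ and the Sobolev inequality,
$$D(w_n)\le D(w_n^*)\le\Big(\frac\beta{2\tau_2}+C\big\|(v_n^*)^{r_2}-z_2^{r_2}\big\|_{N/2}\Big)\|\nabla u_n^*\|_2^2\le\Big(\frac\beta{2\tau_2}+o(1)\Big)n^{-2}.$$
If $N=1$, then $r_1=4$ and $r_2>2$. By \eqref{1d},
$$D(w_n)\le\beta a\|u_n'\|_2^2\int(v_n^*)^{r_2}=\Big(\frac\beta{2\tau_2}+o(1)\Big)n^{-2}.$$
As $\beta<\tau_2$, both estimates contradict \eqref{Dlow}.
\end{proof}

\section{Proofs of Theorems \ref{thm:ex} and \ref{thm:gs}}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
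The signs of the multipliers and the symmetry follow from Lemma \ref{lem:pos} and Proposition \ref{prop:sym}, so only existence has to be shown.

(i) Lemmas \ref{lem:PS}(i), \ref{lem:cpt} and \ref{lem:C} show that, for $N\le4$ and $m_1\le m_2$,
\begin{equation}\label{attain}
C_\beta<m_1\quad\Longrightarrow\quad C_\beta\text{ is achieved by a positive ground state.}
\end{equation}
Now apply Lemma \ref{lem:below}.

(ii) Let $\kappa,\nu$ be given by Lemma \ref{lem:barrier}. Put $\omega_0=\Pi([s\star z_1,z_2])$ and $\omega_1=\Pi([z_1,s\star z_2])$. As $s\to0$, we have $E(\omega_0)\to m_2$ and $E(\omega_1)\to m_1\le m_2$. Moreover, the quotient $\|\nabla u\|_2/\|\nabla v\|_2$ tends to $0$ at $\omega_0$ and to $\infty$ at $\omega_1$.

Fix $s$ so small that $E(\omega_i)<m_2+\nu$ and that $\kappa$ lies between the two quotients. The set $\Gamma$ is not empty, since both endpoints have the form $[t\star z_1,t'\star z_2]$. Every path in $\Gamma$ meets the set where the quotient equals $\kappa$. Thus the minimax level satisfies $d\ge m_2+\nu$, and in particular $d\notin\{m_1,m_2\}$. Lemmas \ref{lem:PS}(ii) and \ref{lem:cpt} give a positive solution with $J=d$.

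(iii) Let $r_1,r_2>r_*$, and consider positive solutions with bounded energy and bounded $\beta$. By \eqref{coer}, \eqref{Neh} and Lemma \ref{lem:coup}, they satisfy
$$\|\nabla v\|_2^2\le C\|\nabla v\|_2^{\delta_q}+C\|\nabla v\|_2^\sigma$$
with $\sigma>2$, and likewise for $u$. Hence
\begin{equation}\label{apart}
\|\nabla u\|_2\ge c,\qquad\|\nabla v\|_2\ge c.
\end{equation}
Positive solutions exist by (ii). Take a sequence of them that minimizes $J$, translated into $\cK$ by Proposition \ref{prop:sym}. It is a special sequence. By \eqref{apart}, its limit in Lemma \ref{lem:cpt} has two nonzero components. This limit is the required solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gs}]
\emph{Step 1. $C_\beta$ is not achieved for small $\beta$ if $N\ge5$, or if $\tau_1>0$ and in addition $m_1<m_2$ or $\tau_2>0$.}

Otherwise, by Lemma \ref{lem:C}, there are positive minimizers $w_n$ for some $\beta=\beta_n\to0$. They have energy at most $m_1$, so they are bounded. Choose $t_n>0$ such that the larger of
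$$x_n:=t_n\|\nabla u_n\|_2/k_1,\qquad y_n:=t_n\|\nabla v_n\|_2/k_2$$
equals $1$. By \eqref{GN2},
$$m_1\ge J(w_n)\ge J(t_n\star w_n)\ge m_1x_n^2+m_2y_n^2-C\beta_n.$$
Along a subsequence, one of two cases occurs. If $x_n=1$, then $y_n\to0$, so $\|\nabla v_n\|_2\to0$. This contradicts Lemma \ref{lem:small}. If $y_n=1$, then $m_1=m_2$ and $x_n\to0$. This contradicts the same lemma with the components exchanged.

\emph{Step 2. Proof of (i).} The function $\beta\mapsto C_\beta$ is nonincreasing. It tends to $0$ at infinity, because $E([z_1,z_2])$ does. So
$$\beta^*:=\inf\{\beta>0:C_\beta<m_1\}$$
is finite, and $\beta^*\le\tau_1$ by Lemma \ref{lem:below}. By \eqref{attain}, $C_\beta$ is achieved for $\beta>\beta^*$.

For $0<\beta<\beta^*$ we have $C_\beta=m_1$. If this value were achieved, there would be a positive minimizer $w$, with $D(w)>0$. Then $E(w)$ would decrease strictly as $\beta$ increases, contrary to the definition of $\beta^*$.

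If $\tau_1=0$, or if $m_1=m_2$ and $\tau_2=0$, then $\beta^*=0$ by Lemma \ref{lem:below} or its analogue. In all other cases $\beta^*>0$ by Step 1.

Finally, let $r_1,r_2>r_*$, and take positive minimizers $w_n\in\cK$ for $\beta_n\downarrow\beta^*$. They form a special sequence for $\beta=\beta^*$, at the level $\lim C_{\beta_n}\le C_{\beta^*}$. By \eqref{apart} and Lemma \ref{lem:cpt}, its limit achieves $C_{\beta^*}$.

\emph{Step 3. Proof of (ii).} The first assertion is part of Step 1. Let $r_2<2$ and let $b$ be small. Then $C_\beta<m_1<m_2$ by Lemma \ref{lem:below}. Lemmas \ref{lem:PS} and \ref{lem:cpt} give a positive solution $w\in\cK$ of \eqref{sys} that satisfies \eqref{slack} with $d=C_\beta$. It remains to prove that $\lambda_1,\lambda_2>0$.

Consider any sequence $b\to0$. By \eqref{coer}, $w$ stays bounded and $K\ge c_1$. Since $v\to0$ in $L^2$, we have $B,D\to0$, and hence $A\ge c>0$. From \eqref{Neh} we get $\|\nabla v\|_2\to0$, and then
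$$\lambda_1\|u\|_2^2=(p-\delta_p)A+o(1)>0.$$
Along a subsequence, $u\to u_0\ne0$ and $v\to0$ almost everywhere. Thus $u^{r_1}v^{r_2-2}\to\infty$ on a set of positive measure. Fatou's lemma and the analogue of \eqref{Pic} for $v$ show that $\lambda_2\to\infty$. Therefore $\lambda_1,\lambda_2>0$ for all small $b$.
\end{proof}

\section{A priori estimates and proof of Theorem \ref{thm:non}}\label{s:non}

By Proposition \ref{prop:sym}, we may regard positive solutions as nonincreasing functions of $s=|x|$. In the next two lemmas all constants depend only on $a,b,N$ and the exponents, and \emph{not on $\mu_1,\mu_2,\beta$}.

\begin{lemma}\label{lem:nv}
There are $C,\rho,\eta>0$ such that every positive solution of (P) with $K(w)=1$ satisfies
$$A+B+D\le\tfrac12,\qquad\lambda_1+\lambda_2\le C,\qquad\max\{u(\rho),v(\rho)\}\ge\eta.$$
\end{lemma}

\begin{proof}
The first bound follows from $P(w)=0$. The second follows from the first, \eqref{Neh} and $\lambda_i\ge0$.

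\emph{Step 1. No concentration at the origin.} Let $G(w)=F(w)-\frac12(\lambda_1u^2+\lambda_2v^2)$, so that $w''+\frac{N-1}sw'+\nabla G(w)=0$. By \eqref{H} we can fix $\theta$ with
$$\max\Big\{0,\frac{N-2}2\Big\}<\theta<\frac N{\max\{p,q,r\}}.$$
Put $e=\frac12|w'|^2+F(w)$, and consider the Pohozaev function
$$Q(s)=s^N\Big(\frac12|w'|^2+G(w)\Big)+\theta s^{N-1}w\cdot w'.$$
Then $Q(0)=0$. Since $G\le F$ and $w\cdot w'\le0$, we have $Q\le s^Ne$. Moreover,
$$Q'=s^{N-1}\Big[\Big(\theta-\frac{N-2}2\Big)|w'|^2+NG-\theta\,w\cdot\nabla G\Big]\ge s^{N-1}\big(ce-C|w|^2\big).$$
Let $\Phi(s)=\int_0^st^{N-1}e(t)\,dt$, which is at most $C$. H\"older's inequality and the bound on $\|w\|_p$ give
$$c\,\Phi(s)\le s\Phi'(s)+C\int_0^st^{N-1}|w|^2dt\le s\Phi'(s)+Cs^{N(1-2/p)}.$$
Divide by $s$ and integrate over $(\rho,1)$. As $\Phi$ is nondecreasing, we find $\Phi(\rho)\log(1/\rho)\le C$. We can therefore fix $\rho\in(0,1)$ such that
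\begin{equation}\label{out}
\int_{|x|>\rho}|\nabla w|^2\ge\frac12.
\end{equation}

\emph{Step 2. A gradient bound.} We claim that
\begin{equation}\label{ric}
|u'(s)|\le\Big(\sqrt{\lambda_1}+\frac{N-1}s\Big)u(s)\qquad\text{for }s>0.
\end{equation}
The function $y=-u'/u\ge0$ satisfies $y'\ge y^2-\frac{N-1}sy-\lambda_1$. Suppose that $y(s_0)>Y:=\sqrt{\lambda_1}+\frac{N-1}{s_0}$. Then $y'\ge(y-Y)^2$ for $s\ge s_0$ as long as $y>Y$. So $y$ blows up at a finite $s$, which is impossible since $u>0$.

\emph{Step 3. No spreading.} By \eqref{ric} and an integration by parts, for any $R>1$,
\begin{align*}
\int_\rho^\infty s^{N-1}|u'|^2&\le C\int_\rho^\infty s^{N-1}(-u^2)'\le C\Big(\rho^{N-1}u(\rho)^2+(N-1)\int_\rho^\infty s^{N-2}u^2\Big)\\
&\le C\big(R^{N-1}u(\rho)^2+R^{-1}\big).
\end{align*}
In the last step we used the monotonicity of $u$ on $(\rho,R)$ and the mass constraint on $(R,\infty)$. The same estimate holds for $v$. Choosing $R$ large and using \eqref{out}, we obtain a positive lower bound for $|w(\rho)|$.
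\end{proof}

\begin{lemma}\label{lem:beta}
Let $r_1\le r_*$. There is $C_0$ such that, if (P) has a positive solution with $K(w)=1$ and $v(\rho)\ge\eta$, then $\beta\le C_0$.
\end{lemma}

\begin{proof}
Suppose first that $r_1\le2$. On the annulus $\rho/2<|x|<\rho$ we have $v\ge\eta$, and $u\le C$ by monotonicity and \eqref{mass}. So $u^{r_1-2}v^{r_2}\ge c$ there. It suffices to apply \eqref{Pic} with a fixed $\phi$ supported in this annulus.

It remains to treat $N=1$ and $2<r_1\le4$. In this case $r_2>2$. By \eqref{ric}, $|u'|\le\sqrt{\lambda_1}\,u$. Hence $u\ge cu(0)$ on $(-\rho,\rho)$, and
\begin{equation}\label{e1}
\|u'\|_2^2\le\sqrt{\lambda_1}\int_\R u|u'|=\sqrt{\lambda_1}\,u(0)^2.
\end{equation}
Taking $\phi=e^{-\sqrt{\lambda_1}|x|}$ in \eqref{Pic}, we get
\begin{equation}\label{e2}
\beta u(0)^{r_1-2}\le C\sqrt{\lambda_1}.
\end{equation}
Now multiply the first equation by $xu'$ and integrate. This gives
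$$\frac{\lambda_1a}2=\frac12\|u'\|_2^2+A+\beta\int_\R|x|\,|(u^{r_1})'|\,v^{r_2}.$$
We have $2|x|v^2\le b$ by monotonicity, and $\|v\|_\infty\le C$ by \eqref{1d}. So the last term is at most $C\beta u(0)^{r_1}$, which is at most $C\sqrt{\lambda_1}\,u(0)^2$ by \eqref{e2}. Also $pA\le\|u'\|_2^2+\lambda_1a$ by \eqref{Neh}. Together with \eqref{e1}, this yields
$$\Big(\frac12-\frac1p\Big)\lambda_1a\le C\sqrt{\lambda_1}\,u(0)^2.$$
Since $\lambda_1>0$, we obtain $\sqrt{\lambda_1}\le Cu(0)^2$. Then \eqref{e2} and \eqref{1d} give $\beta\le Cu(0)^{4-r_1}\le C_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}]
Fix $\mu_1,a,b$. The constants below do not depend on $\eps,\beta,\mu_2$. Suppose that $w$ is a positive solution, with $\beta\le\eps$ and $\mu_2\le\eps\beta^\gamma$.

Put $t=K(w)^{1/2}$ and $\hat w=t^{-1}\star w$. Then $K(\hat w)=1$, and $\hat w$ solves (P) with the same masses and with the coefficients
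$$\hat\mu_1=\mu_1t^{\delta_p-2},\qquad\hat\mu_2=\mu_2t^{\delta_q-2},\qquad\hat\beta=\beta t^{\delta_r-2}.$$
By the choice of $\gamma$, we still have $\hat\mu_2\le\eps\hat\beta^\gamma$.

We claim that $\|\hat u\|_p\ge c>0$ if $\eps$ is small. This is clear if $\hat u(\rho)\ge\eta$. Otherwise $\hat v(\rho)\ge\eta$, by Lemma \ref{lem:nv}. Lemma \ref{lem:beta} then gives $\hat\beta\le C_0$, and so $\hat\mu_2\le\eps C_0^\gamma$. Since $\|\hat v\|_q\ge c$, the Gagliardo--Nirenberg inequality gives $\|\nabla\hat v\|_2\ge c$. By \eqref{Neh},
$$c\le\|\nabla\hat v\|_2^2\le\hat\mu_2\|\hat v\|_q^q+r_2\hat\beta\|\hat u\|_r^{r_1}\|\hat v\|_r^{r_2}\le C\eps+C\|\hat u\|_r^{r_1}.$$
For small $\eps$, this bounds $\|\hat u\|_r$ from below. As $\hat u$ is bounded in $H^1$, the claim follows by interpolation.

Lemma \ref{lem:nv} gives $\hat\mu_1\|\hat u\|_p^p\le p/2$. Hence $\hat\mu_1\le C$, that is, $K(w)\le M$ for some $M$ independent of $\eps$. Lemma \ref{lem:small} now yields
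$$\eps_0\le\beta+\mu_2\|\nabla v\|_2^{\delta_q-2}\le\eps+\eps^{1+\gamma}M^{(\delta_q-2)/2}.$$
This is false for small $\eps$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If \eqref{class} holds, then either $\tau_1=\tau_2=0$ or $\tau_1=\tau_2=\infty$. Theorem \ref{thm:ex} applies, after exchanging the components if necessary.

Suppose that \eqref{class} fails, and label the components so that $r_1\le r_2$. If $N\ge5$, then $r_1\le r/2<2$. If $N\le4$, then $r_1\le r_*\le r_2$. Moreover $(N,r_2)\ne(2,2)$, because $r>4$ when $N=2$. In both cases Theorem \ref{thm:non} provides data for which there is no positive solution.
\end{proof}

\end{document}
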